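# Rationality and meromorphy of tensor K-matrices for quantum affine symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appel and Vlaar constructed a formal tensor K-matrix on $M\otimes V$, where $M$ is a weight module over an affine quantum symmetric pair subalgebra and $V$ is a finite-dimensional module over the quantum affine algebra. For simple $V$, they proved that it is rational up to a scalar when $M$ is the restriction of a simple module. We prove this for every finite-dimensional simple weight module $M$, by showing that $M\otimes V$ is generically simple. We also prove that for $|q|\ne1$ the K-matrix is meromorphic for all finite-dimensional $M$ and $V$, simple or not. For real simple $V$, it detects reducibility exactly, outside a finite set independent of $M$.

## 1. Results

Let $\mathbb F$ be an algebraically closed field of characteristic zero, and let $q\in\mathbb F^\times$ not be a root of unity. Let $U=U_q(\mathfrak g')$ be an untwisted quantum affine algebra. Let $B=U_q(\mathfrak k)\subset U$ be a quantum symmetric pair subalgebra, for any generalized Satake diagram and any admissible parameters.

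Write $\mathcal C$ for the category of finite-dimensional type 1 $U$-modules, and $\mathcal C_\theta$ for the category of finite-dimensional weight $B$-modules. For $M\in\mathcal C_\theta$ and $V\in\mathcal C$, Appel and Vlaar [AV3] construct a formal series of $B$-intertwiners
$$\mathbb K_{M,V}(z):M\otimes V_z\longrightarrow M\otimes (V^\psi)_{1/z}$$
which solves the reflection equation. Here $V_z$ is a spectral shift and $V^\psi$ is a twist by an automorphism (see §2). For trivial $M$, this is the ordinary spectral K-matrix $K_V(z)$.

### Previously known results

* For simple $V$, the module $V_z$ is generically simple over $B$, and $K_V(z)$ is rational up to a scalar [AV2].
* The series $\mathbb K_{M,V}(z)$ is rational up to a scalar if $V$ is simple and $M$ is the restriction of a simple $U$-module [AV3, Thm. 6.5.2]. For the $q$-Onsager algebra, [AV3] extends this to all simple $M$ using [IT]. In general, both rationality and the generic simplicity of $M\otimes V_z$ are left open [AV3, §§1.5, 6.5].
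* Appel, Li, Przeździecki and Vlaar [ALPV, §1.3] record that $K_V(z)$ is meromorphic for simple $V$ in type $\widehat{\mathfrak{sl}}_2$ when $|q|\neq1$. They state that meromorphy for arbitrary $V$ is open even in that type. They construct meromorphic *abelian* K-matrices, which are different operators attached to the Drinfeld coproduct.

### New results

**Theorem A (density).** Let $M$ be any finite-dimensional $B$-module and let $V\in\mathcal C$. Let $\bar B\subset\operatorname{End}M$ and $\bar U\subset\operatorname{End}V$ be the images of $B$ and $U$. There is a finite set $Z\subset\mathbb F^\times$ such that, for every field $\mathbb L\supset\mathbb F$ and every $a\in\mathbb L^\times\setminus Z$, the image of $B\otimes\mathbb L$ in $\operatorname{End}(M\otimes V_a)$ is
$$\bar B\otimes\bar U\otimes\mathbb L .$$
In particular, if $M$ and $V$ are simple, then $M\otimes V_a$ is simple for all $a\notin Z$.

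Call a polynomial matrix *primitive* if its entries have no common zero.

**Theorem B (rationality).** Let $M\in\mathcal C_\theta$ and $V\in\mathcal C$ be arbitrary simple modules.

1. There is a unique factorization $\mathbb K_{M,V}(z)=g_{M,V}(z)\,\mathbf K_{M,V}(z)$, with $g_{M,V}\in1+z\mathbb F[[z]]$ and $\mathbf K_{M,V}$ a primitive polynomial matrix. The matrices $\mathbf K$ solve the reflection equation with polynomial R-matrices.
2. There are an isomorphism $j:V\to (V^{\psi})^{\psi}$ and a nonzero $u_{M,V}\in\mathbb F[z^{\pm1}]$ such that
$$\mathbf K_{M,V^\psi}(1/z)\,\mathbf K_{M,V}(z)=u_{M,V}(z)\,(1\otimes j).$$
For $a\in\mathbb F^\times$, the matrix $\mathbf K_{M,V}(a)$ is invertible if and only if $u_{M,V}(a)\ne0$.
3. Let $p$ be the constant in (3) below. Then
$$\frac{g_{M,V}(pz)}{g_{M,V}(z)}=e(z)\,\frac{u_{M,V^*}(z)}{u_{M,V}(pz)},$$
where $e$ is rational and its zeros and poles in $\mathbb F^\times$ lie in a finite set independent of $M$. Consequently $g_{M,V}$ is a finite product of Pochhammer symbols $(cz;p)_\infty^{\pm1}$.

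Here $(z;p)_\infty$ denotes the formal series $\exp\big(-\sum_{n\ge1}\frac{z^n}{n(1-p^n)}\big)$.

**Theorem C (meromorphy).** Let $\mathbb F=\mathbb C$ and $|q|\ne1$. For all $M\in\mathcal C_\theta$ and $V\in\mathcal C$, not necessarily simple, $\mathbb K_{M,V}(z)$ converges near $0$ and extends meromorphically to $\mathbb C$. In particular, so does $K_V(z)$.

A simple module $V$ is *real* if $V\otimes V$ is simple. Let $Z_V$ be the set of $a\in\mathbb F^\times$ for which the $U$-module $V_{a^2}\otimes(V^*)^\psi$ is not simple. This set is finite.

**Theorem D (reducibility points).** Let $V$ be real simple and $a\in\mathbb F^\times\setminus Z_V$. For every simple $M\in\mathcal C_\theta$, the image of $\mathbf K_{M,V}(a)$ is simple. It is the head of $M\otimes V_a$ and the socle of $M\otimes(V^\psi)_{1/a}$. In particular,
$$M\otimes V_a\text{ is simple}\iff u_{M,V}(a)\ne0 .$$

Some exceptional set is necessary, since K-matrices can fail to detect reducibility for the $q$-Onsager algebra [AV2]. Theorems A and B settle the two questions of [AV3] above, and Theorem C settles that of [ALPV].

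**Sources of ideas.** The degeneration $z\to0$ in §3 comes from [AV2]. The new step is to recover $B$ from the next order in $z$ (Lemma 2). Section 5 adapts the crossing-symmetry method for R-matrices [KS, EM, AK]; boundary crossing relations go back to [GZ]. Section 6 adapts an argument of [KKKO].

## 2. Setting and quoted results

### Algebras

The algebra $U$ has generators $E_i,F_i$ $(i\in I)$ and $K_h$ $(h\in Q^\vee)$. Put $K_i=K_{d_ih_i}$ and $q_i=q^{d_i}$, where the $d_i$ symmetrize the Cartan matrix. The coproduct is
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta K_h=K_h\otimes K_h .$$
Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and the $F_i$. Let $\delta=\sum n_i\alpha_i$ be the minimal imaginary root.

Let $(X,\tau)$ be the generalized Satake diagram, and $\theta=-w_X\tau$. The right coideal subalgebra $B$ is generated by the $E_j$ with $j\in X$, the $K_h$ with $\theta h=h$, and
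$$B_i=F_i\quad(i\in X),\qquad B_i=F_i+(Y_i+\sigma_i)K_i^{-1}\quad(i\notin X).\tag{1}$$
Here $\sigma_i\in\mathbb F$, and $Y_i\in U^+$ has weight $w_X\alpha_{\tau i}$ [AV3, §3.5]. A weight $B$-module is one on which the $K_h\in B$ act diagonalizably with eigenvalues in $q^{\mathbb Z}$. The category $\mathcal C_\theta$ is closed under subquotients and under tensoring with $\mathcal C$.

### Shifts and duals

For a field $\mathbb L\supset\mathbb F$ and a character $t:Q\to\mathbb L^\times$, let $V^t$ be $V\otimes\mathbb L$ with the action of $U_\beta$ multiplied by $t(\beta)$. Then
$$t(\delta)=t'(\delta)\ \Longrightarrow\ V^t\cong V^{t'}.\tag{2}$$
Indeed, $Q/\mathbb Z\delta$ embeds in the weight lattice $\operatorname{Hom}(Q^\vee,\mathbb Z)$. Choose a representative $\mu$ of each coset, and multiply the weight space of weight $\mu+\beta$ by $t'(\beta)/t(\beta)$.

Fix a nonzero $\tau$-invariant homomorphism $\nu:Q\to\mathbb Z$, with $\nu(\alpha_i)\geq0$ for all $i$ and $\nu(\alpha_j)=0$ for $j\in X$. Define $V_a=V^t$ for $t(\beta)=a^{\nu(\beta)}$.

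The dual $V^*$ is formed with the antipode $S$, so the canonical tensor $\iota\in V\otimes V^*$ is invariant. The dual ${}^*V$ is formed with $S^{-1}$, so $\mathrm{ev}:V\otimes{}^*V\to\mathbb F$ is $U$-linear. Since $S^2(E_i)=q_i^{-2}E_i$, (2) gives
$$V^{**}\cong V_p\quad\text{for a fixed }p\text{ with}\quad p^{\nu(\delta)}=\prod_i q_i^{-2n_i}.\tag{3}$$
Note that $p$ is not a root of unity, and that $|p|\neq1$ if $|q|\ne1$.

### R-matrices

We use the following standard facts [KS; AV3, §6.2]. For $V,W\in\mathcal C$, the series $R_{V,W}(z)\in\operatorname{End}(V\otimes W)[[z]]$ has invertible constant term. It is natural in both modules and equals $1$ if either is trivial. With $P$ the flip, $\check R=PR$ is an intertwiner $V\otimes W_z\to W_z\otimes V$. Moreover,
$$R_{V_a,W_b}(z)=R_{V,W}(bz/a),\qquad R_{V,W\otimes W'}=R_{13}R_{12},\qquad R_{V\otimes V',W}=R_{13}R_{23}.\tag{4}$$
If $V,W$ are simple, then $V\otimes W_a$ is simple for all but finitely many $a$. In this case $R_{V,W}=f_{V,W}\mathbf R_{V,W}$, with $f_{V,W}\in1+z\mathbb F[[z]]$ and $\mathbf R_{V,W}$ primitive.

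### K-matrices

We use the distinguished twist pair $(\psi,J)$ and universal tensor K-matrix of [AV3, Lemma 3.6.1, Thm. 5.6.1]. The latter is a product $C\,\Xi_X\,\Xi$, where $C$ is invertible and diagonal on weight spaces, and
$$\Xi_X\in1+\prod_{0\ne\beta\in Q_X^+}B\otimes U_{-\beta},\qquad \Xi\in1+\prod_{0\ne\beta\in Q^+}B\otimes U_\beta .$$
For each $n$, only finitely many $U_\beta$ with $\nu(\beta)=n$ act nontrivially on $V$. The action on $M\otimes V_z$ is therefore a series $\mathbb K_{M,V}(z)\in\operatorname{End}(M\otimes V)[[z]]$. Its constant term is invertible, being $C$ times two unipotent operators.

Applying the shift to the universal identities, as in [AV3, Thm. 6.4.2], gives the following properties.

**(K0)** The functor $V\mapsto V^\psi$ is an autoequivalence of $\mathcal C$ with $(V_a)^\psi=(V^\psi)_{1/a}$. It reverses tensor products, with monoidal structure $PJ:(V\otimes W)^\psi\to W^\psi\otimes V^\psi$. The operator $J$ is independent of shifts, and $R_{W^\psi,V^\psi}(z)_{21}=J_{21}R_{V,W}(z)J^{-1}$.

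**(K1)** The series $\mathbb K_{M,V}(z)$ is a $B$-intertwiner $M\otimes V_z\to M\otimes(V^\psi)_{1/z}$, natural in $M$ and $V$. It equals $1$ for trivial $V$, and $\mathbb K_{M,V_a}(z)=\mathbb K_{M,V}(az)$.

**(K2)** $\mathbb K_{M\otimes V,W}(z)=\check R_{W^\psi,V}(z)_{23}\,\mathbb K_{M,W}(z)_{12}\,\check R_{V,W}(z)_{23}$.

**(K3)** $J_{23}\,\mathbb K_{M,V\otimes W}(z)=\mathbb K_{M,W}(z)_{13}\,R_{V^\psi,W}(z^2)_{23}\,\mathbb K_{M,V}(z)_{12}$.

**(K4)** The reflection equation holds:
$$\begin{aligned}&R_{W^\psi,V^\psi}(w/z)_{32}\,\mathbb K_{M,W}(w)_{13}\,R_{V^\psi,W}(zw)_{23}\,\mathbb K_{M,V}(z)_{12}\\&\qquad=\mathbb K_{M,V}(z)_{12}\,R_{W^\psi,V}(zw)_{32}\,\mathbb K_{M,W}(w)_{13}\,R_{V,W}(w/z)_{23}.\end{aligned}$$

Monoidal equivalences preserve duality. Hence (K0) implies that $(V^*)^\psi\cong{}^*(V^\psi)$, and that $J\iota\in V\otimes V^*$ is a nondegenerate tensor.

The papers [AV2, AV3] take $q$ to be an indeterminate and note that their results also hold for $q$ not a root of unity. One step of [AV3] uses the limit $q\to1$ and assumes specializable parameters. The appendix replaces that step.

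**Other normalizations.** In [AV3, §6] the $\tau$-minimal grading $\nu'$ is used, and the K-matrix is multiplied by a gauge factor that acts on the shifted module by a matrix in $GL(V[z^{\pm1}])$. By (2), their series $\mathbb K'$ satisfies
$$\mathbb K'_{M,V}(z^{\nu(\delta)})=(1\otimes D_1(z))\,\mathbb K_{M,V}(z^{\nu'(\delta)})\,(1\otimes D_2(z))$$
with $D_1,D_2\in GL(V[z^{\pm1}])$. A Laurent series $\phi(z)$ is rational, or meromorphic on $\mathbb C$, exactly when $\phi(z^m)$ is. So rationality up to a scalar and meromorphy pass from $\mathbb K$ to $\mathbb K'$.

## 3. Proof of Theorem A

Fix $V\in\mathcal C$. We use the same letters for elements of $U$ and their images in $\bar U$.

**Lemma 1.** The map $U^-\to\bar U$ is surjective.

For simple $V$, see [AV2], which builds on [CG, Bo, HJ]. We need all $V$ and give a direct proof.

*Proof.* Let $T_i=T''_{i,1}$ be Lusztig's automorphisms. They satisfy $T_i(E_iK_i)=-F_i$, and $T_w(F_i)\in U^-$ whenever $\ell(ws_i)>\ell(w)$. On $V$ they are implemented by conjugation with invertible operators, so they induce automorphisms of $\bar U$ [Lu, Chs. 37, 40].

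Let $c$ be a Coxeter element whose word ends in $s_i$. All powers of this word are reduced [Sp]. Hence
$$T_c^n(E_iK_i)=-T_{c^ns_i}(F_i)\in U^-\qquad(n\ge1).$$
On the finite-dimensional space $\bar U$, the invertible map $T_c$ satisfies a polynomial equation with nonzero constant term. So the identity is a linear combination of positive powers of $T_c$, and $E_iK_i$ lies in the image $\bar U^-$ of $U^-$.

The relation
$$q_i^2(E_iK_i)F_i-F_i(E_iK_i)=\frac{K_i^2-1}{q_i-q_i^{-1}}$$
now gives $K_i^2\in\bar U^-$. Since $V$ has type 1 and $q$ is not a root of unity, $K_{\pm h_i}$ acts as a polynomial in $K_i^2$. Thus $\bar U^-$ contains all generators of $\bar U$. ∎

Let $\mathcal F=\mathbb F\langle x_i:i\in I\rangle$ be the free algebra. By Lemma 1, the homomorphism $\pi:\mathcal F\to\bar U$ with $\pi(x_i)=F_i$ is surjective. Define linear maps $\partial_i:\mathcal F\to\bar U$ by
$$\partial_i(x_j)=\delta_{ij}K_i^{-1},\qquad\partial_i(xy)=\partial_i(x)\pi(y)+\pi(x)\partial_i(y).$$

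**Lemma 2.** The map $\partial=(\partial_i)_{i\in I}:\ker\pi\to\bar U^{\oplus I}$ is surjective.

*Proof.* For $y\in\ker\pi$ we have $\partial(xyx')=\pi(x)\partial(y)\pi(x')$. So the image is a $\bar U$-subbimodule.

Suppose it is proper. Then it is killed by a nonzero bimodule map from $\bar U^{\oplus I}$ to a simple bimodule. That bimodule has the form $\operatorname{Hom}_{\mathbb F}(L',L)$, with $L,L'$ simple $\bar U$-modules. The images $c_i$ of the standard generators of $\bar U^{\oplus I}$ commute with $\bar U$. By Schur's lemma we may take $L'=L$, and the $c_i$ are scalars, not all zero.

Thus $\sum_i c_i\partial_i:\mathcal F\to\operatorname{End}L$ kills $\ker\pi$. It descends to a derivation $d:\bar U\to\operatorname{End}L$ with $d(F_i)=c_iK_i^{-1}$.

Fix $i$. The subalgebra $\bar U_i\subset\bar U$ generated by $E_i,F_i,K_i^{\pm1}$ is semisimple, so $d$ is inner on it. Hence
$$c_iK_i^{-1}=[Y,F_i]\quad\text{on }L,\qquad\text{for some }Y\in\operatorname{End}L.$$
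Let $\Pi$ be a $\bar U_i$-linear projection of $L$ onto a simple summand, of dimension $n\ge1$. It commutes with $F_i$, so
$$c_i[n]_{q_i}=\operatorname{tr}(\Pi\, c_iK_i^{-1})=\operatorname{tr}(\Pi\,[Y,F_i])=0 .$$
Since $[n]_{q_i}\neq0$, we get $c_i=0$. This holds for every $i$, a contradiction. ∎

*Proof of Theorem A.* We first use the principal shift $t(\alpha_i)=z$ for all $i$. By the coideal property, the action on $M\otimes V^t$ is a homomorphism
$$\rho:B[z^{\pm1}]\to(\bar B\otimes\bar U)[z^{\pm1}].$$
Let $A_0$ be the set of constant terms of elements of $\operatorname{im}\rho\cap(\bar B\otimes\bar U)[z]$. It is a subalgebra of $\bar B\otimes\bar U$, and we claim it is the whole algebra.

By (1), $\Delta(B_i)-1\otimes F_i-B_i\otimes K_i^{-1}$ is a sum of tensors whose second factors have positive principal degree. Hence, for every $i\in I$,
$$\rho(zB_i)=1\otimes F_i+z\,B_i\otimes K_i^{-1}+O(z^2).$$
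For $y\in\mathcal F$, let $y(zB)$ be obtained by substituting $zB_i$ for $x_i$. Then
$$\rho\big(y(zB)\big)=1\otimes\pi(y)+z\sum_iB_i\otimes\partial_i(y)+O(z^2).\tag{5}$$

By Lemma 1, $1\otimes\bar U\subset A_0$. By Lemma 2, for each $i$ there is $y\in\ker\pi$ with $\partial_j(y)=\delta_{ij}$ for all $j$. Dividing (5) by $z$ gives $B_i\otimes1\in A_0$. The remaining generators of $B$ satisfy
$$\rho(E_j)=E_j\otimes1+O(z),\qquad\rho(K_h)=K_h\otimes K_h .$$
So $A_0$ also contains $E_j\otimes1$ and $K_h\otimes1$. This proves the claim.

Lift a basis of $\bar B\otimes\bar U$ to $\operatorname{im}\rho\cap(\bar B\otimes\bar U)[z]$. The determinant of the lifts in this basis is a polynomial $D(z)$ with $D(0)=1$. So $\rho$ is surjective after specializing $z$ to any $b\in\mathbb L^\times$ with $D(b)\ne0$.

Let $Z$ be the finite set of $a\in\mathbb F^\times$ such that $a^{\nu(\delta)}=b^{\operatorname{ht}\delta}$ for some root $b$ of $D$. Take $a\in\mathbb L^\times\setminus Z$. After enlarging $\mathbb L$, which does not affect the assertion, choose $b$ with $b^{\operatorname{ht}\delta}=a^{\nu(\delta)}$. Then $D(b)\neq0$.

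By (2), $V_a$ is isomorphic to the principal shift of $V$ by $b$. So the image of $B\otimes\mathbb L$ in $\operatorname{End}(M\otimes V_a)$ has dimension $\dim\bar B\cdot\dim\bar U$. It is contained in $\bar B\otimes\bar U\otimes\mathbb L$, hence equal to it.

If $M$ and $V$ are simple, this algebra is the full matrix algebra, by Burnside's theorem. ∎

Applying Theorem A to $M\oplus M'$ and $V\oplus V'$ gives, over $\mathbb F(z)$,
$$\operatorname{Hom}_B(M\otimes V_z,\,M'\otimes V'_z)=\operatorname{Hom}_B(M,M')\otimes\operatorname{Hom}_U(V,V')\otimes\mathbb F(z).\tag{6}$$

## 4. Proof of Theorem B, parts 1 and 2

Let $T:M\otimes V_z\to M\otimes(V^\psi)_{1/z}$ be a $B$-intertwiner over $\mathbb F((z))$. By Theorem A with $a=z$, the operator $\mathbb K_{M,V}(z)^{-1}T$ commutes with all matrices. So the space of intertwiners is one-dimensional.

This space is defined by linear equations over $\mathbb F(z)$. It is therefore spanned by a primitive polynomial matrix $\mathbf K$, unique up to a constant. Write $\mathbb K=g\mathbf K$. Both $\mathbb K(0)$ and $\mathbf K(0)$ are nonzero, so $g$ is a unit of $\mathbb F[[z]]$. The condition $g(0)=1$ fixes the constant.

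The product $\mathbf K_{M,V^\psi}(1/z)\mathbf K_{M,V}(z)$ is an invertible intertwiner $M\otimes V_z\to M\otimes((V^\psi)^\psi)_z$ over $\mathbb F(z)$. By (6) it equals $u_{M,V}(z)(1\otimes j)$ for an isomorphism $j$. The scalar $u_{M,V}$ is a nonzero Laurent polynomial, determined up to a constant.

If $u_{M,V}(a)\ne0$, then $\mathbf K_{M,V}(a)$ is invertible. If $u_{M,V}(a)=0$, it is not, because $\mathbf K_{M,V^\psi}(1/a)\ne0$. This proves part 2.

It remains to check the reflection equation for simple $M,V,W$. By (K0), $f_{W^\psi,V^\psi}=f_{V,W}$. Replace $W$ by $W^\psi$ and use $(W^\psi)^\psi\cong W$; doing the same with $V$ gives $f_{W^\psi,V}=f_{V^\psi,W}$. So all scalar factors in (K4) cancel, and (K4) holds with $\mathbf K,\mathbf R$ in place of $\mathbb K,R$. ∎

## 5. Crossing symmetry

Let $M\in\mathcal C_\theta$ and $V\in\mathcal C$ be arbitrary. Naturality for $\iota:\mathbb F\to V\otimes V^*$ gives $\mathbb K_{M,V\otimes V^*}(z)\,\iota_{23}=\iota_{23}$. By (K3),
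$$\mathbb K_{M,V^*}(z)_{13}\,R_{V^\psi,V^*}(z^2)_{23}\,\mathbb K_{M,V}(z)_{12}\,\iota_{23}=(J\iota)_{23}$$
as maps $M\to M\otimes V\otimes V^*$.

For any such map $\Phi$, define $\Phi^\sharp\in\operatorname{End}(M\otimes V^*)$ by
$$\Phi^\sharp(m\otimes\xi)=(1\otimes\xi\otimes1)\Phi(m).$$
The operation $\sharp$ is bijective, and $(A_{13}\Phi)^\sharp=A\Phi^\sharp$. Put
$$\Lambda_z(Y)=\big(R_{V^\psi,V^*}(z^2)_{23}\,Y_{12}\,\iota_{23}\big)^\sharp,\qquad G=\big((J\iota)_{23}\big)^\sharp .$$
Then $\Lambda_z$ is a power series of linear maps $\operatorname{End}(M\otimes V)\to\operatorname{End}(M\otimes V^*)$. Its constant term is a composite of three bijections. The matrix $G$ is invertible because $J\iota$ is nondegenerate. The identity above becomes
$$\mathbb K_{M,V^*}(z)\,\Lambda_z\big(\mathbb K_{M,V}(z)\big)=G.\tag{7}$$

In the same way, (4) gives, for $W,V\in\mathcal C$,
$$R_{W,V^*}(z)\,\big(R_{W,V}(z)_{12}\,\iota_{23}\big)^\sharp=1,\qquad R_{W,V}(z)_{13}\,R_{W^*,V}(z)_{23}\,\iota_{12}=\iota_{12}.\tag{8}$$

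### Proof of Theorem B, part 3

Let $M,V$ be simple. Write $\Lambda_z=f_{V^\psi,V^*}(z^2)\boldsymbol\Lambda_z$, where $\boldsymbol\Lambda_z$ is built from $\mathbf R$ and is polynomial. Multiply (7) on the left by $\mathbf K_{M,(V^*)^\psi}(1/z)$. By part 2,
$$c_V(z)\,(1\otimes j)\,\boldsymbol\Lambda_z\big(\mathbf K_{M,V}(z)\big)=\mathbf K_{M,(V^*)^\psi}(1/z)\,G,$$
where
$$c_V(z)=g_{M,V}(z)\,g_{M,V^*}(z)\,u_{M,V^*}(z)\,f_{V^\psi,V^*}(z^2).$$
Hence $c_V$ is rational.

Suppose $a\in\mathbb F^\times$ and $\mathbf R_{V^\psi,V^*}(a^2)$ is invertible. By primitivity, both $\boldsymbol\Lambda_a(\mathbf K_{M,V}(a))$ and $\mathbf K_{M,(V^*)^\psi}(1/a)G$ are nonzero. So $c_V$ has neither a zero nor a pole at $a$. This excludes only a finite set of $a$, independent of $M$.

By (3), $g_{M,V^{**}}(z)=g_{M,V}(pz)$, and we may take $u_{M,V^{**}}(z)=u_{M,V}(pz)$. Dividing $c_{V^*}$ by $c_V$ gives the formula of part 3, with
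$$e(z)=\frac{c_{V^*}(z)}{c_V(z)}\cdot\frac{f_{W^*,V^*}(z^2)}{f_{W,V^{**}}(z^2)},\qquad W=(V^*)^\psi,\quad W^*\cong V^\psi .$$
By (8), both $f_{W,V^*}f_{W,V^{**}}$ and $f_{W,V^*}f_{W^*,V^*}$ are rational. So the second fraction is rational, and it does not involve $M$. This proves the assertion about $e$.

The rational function $g_{M,V}(pz)/g_{M,V}(z)$ equals $1$ at $z=0$, so it can be written as $\prod_l(1-b_lz)/\prod_k(1-a_kz)$. Since $p$ is not a root of unity, this difference equation has a unique solution in $1+z\mathbb F[[z]]$. Using $(z;p)_\infty=(1-z)(pz;p)_\infty$, we obtain
$$g_{M,V}(z)=\frac{\prod_k(a_kz;p)_\infty}{\prod_l(b_lz;p)_\infty}.\qquad∎$$

### Proof of Theorem C

We use a classical majorant argument.

**Lemma 3.** Let $|\lambda|>1$. Suppose $y\in\mathbb C^N[[z]]$ satisfies $y(\lambda z)=\Phi(z,y(z))$, with $\Phi$ holomorphic near $(0,y(0))$. Then $y$ converges near $0$.

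*Proof.* We may assume $y(0)=0$. Write $\Phi=Ay+\Psi$, where $\Psi=\sum\Psi_{k,\alpha}z^ky^\alpha$ satisfies $\Psi(0,0)=0$ and $\partial_y\Psi(0,0)=0$. Comparing coefficients gives
$$(\lambda^n-A)y_n=[z^n]\,\Psi(z,y(z)).$$
The right side involves only $y_1,\dots,y_{n-1}$.

Use the maximum norm, and choose $n_0$ so that $\|(\lambda^n-A)^{-1}\|\le1$ for $n>n_0$. By the implicit function theorem, the equation
$$t=\sum_{n=1}^{n_0}\|y_n\|z^n+\sum_{k,\alpha}\|\Psi_{k,\alpha}\|\,z^kt^{|\alpha|}$$
has a holomorphic solution $t=\sum_{n\geq1}t_nz^n$. Induction on $n$ gives $\|y_n\|\le t_n$. ∎

Assume for the moment that every $R_{W,V}(z)$ converges near $0$ and is meromorphic on $\mathbb C$. Then $\Lambda_z$ and $\Lambda_z^{-1}$ are meromorphic on $\mathbb C$ and holomorphic at $0$. Equation (7) can be solved in either direction:
$$\mathbb K_{M,V^*}(z)=G\,\big(\Lambda_z(\mathbb K_{M,V}(z))\big)^{-1},\qquad \mathbb K_{M,V}(z)=\Lambda_z^{-1}\big(\mathbb K_{M,V^*}(z)^{-1}G\big).\tag{9}$$
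Every matrix inverted here is invertible at $z=0$, by (7) and the invertibility of $\mathbb K_{M,V^*}(0)$.

Put $y(z)=\mathbb K_{M,V}(z)$. By (3) and (K1), $\mathbb K_{M,V^{**}}(z)$ is conjugate to $y(pz)$ by a constant matrix. There are two cases.

* If $|p|>1$, apply the first formula of (9) to $V$ and then to $V^*$. This expresses $y(pz)$ in terms of $y(z)$. Put $\lambda=p$.
* If $|p|<1$, apply the second formula twice. This expresses $y(z)$ in terms of $y(pz)$. Replace $z$ by $z/p$ and put $\lambda=1/p$.

In both cases $y(\lambda z)=\Phi(z,y(z))$ with $|\lambda|>1$. The map $\Phi$ is a composite of matrix inversions and linear maps whose coefficients are meromorphic on $\mathbb C$. It is holomorphic near $(0,y(0))$. By Lemma 3, $y$ converges near $0$.

Suppose $y$ is meromorphic on $|z|<r$. Then so is $\Phi(z,y(z))$, because each determinant we divide by is nonzero at $0$. Hence $y$ is meromorphic on $|z|<|\lambda|r$. By iteration it is meromorphic on $\mathbb C$.

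The assumption on $R$ is known [KS, EM], and it also follows from the argument just given. Indeed, the first identity of (8) has the form (7), with $G=1$ and with $\Lambda$ independent of $z$. ∎

## 6. Proof of Theorem D

Since $\mathbf K_{M,V_a}(z)=\mathbf K_{M,V}(az)$, we may replace $V$ by $V_a$ and assume $a=1$. Put $W=V^\psi$. By hypothesis and (K0), the modules $V\otimes V$, $W\otimes W$ and $V\otimes{}^*W$ are simple. By primitivity,
$$k=\mathbf K_{M,V}(1):M\otimes V\to M\otimes W,\qquad r=\check{\mathbf R}_{W,V}(1):W\otimes V\to V\otimes W$$
are nonzero intertwiners.

**Lemma 4.** Let $N\subset M\otimes V$ and $0\ne N'\subset M\otimes W$ be $B$-submodules with $(1\otimes r)(N'\otimes V)\subset N\otimes W$. Then $N=M\otimes V$.

*Proof.* The space $(1\otimes\mathrm{ev})(N'\otimes{}^*W)$ is a nonzero $B$-submodule of $M$, so it equals $M$.

By duality, there is a unique $U$-linear map $\tilde r:V\otimes{}^*W\to{}^*W\otimes V$ such that
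$$(\mathrm{ev}\otimes1_V)(1_W\otimes\tilde r)=(1_V\otimes\mathrm{ev})(r\otimes1_{{}^*W}).$$
It is nonzero and its source is simple, so it is bijective.

Apply both sides, tensored on the left with $1_M$, to $N'\otimes V\otimes{}^*W$. The left side gives $(1\otimes\mathrm{ev})(N'\otimes{}^*W)\otimes V=M\otimes V$. By hypothesis, the right side gives a subspace of $N$. ∎

By Schur's lemma, $\check{\mathbf R}_{V,V}(1)$ and $\check{\mathbf R}_{W,W}(1)$ are nonzero scalars.

*The head.* Let $N\subset M\otimes V$ be a submodule. By naturality, the coefficients of $\mathbb K_{M\otimes V,V}(z)$ preserve $N\otimes V$. Use (K2), remove the scalar factors, and set $z=1$. This gives
$$(1\otimes r)\big(k(N)\otimes V\big)\subset N\otimes W.$$
By Lemma 4, either $k(N)=0$ or $N=M\otimes V$. Thus $\ker k$ is the unique maximal submodule of $M\otimes V$.

*The socle.* Let $0\ne N'\subset M\otimes W$ be a submodule. The same argument applied to $\mathbb K_{M\otimes W,V}(z)$ gives
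$$(k\otimes1)(1\otimes r)(N'\otimes V)\subset N'\otimes W.$$
Lemma 4 with $N=k^{-1}(N')$ shows that $\operatorname{im}k\subset N'$. Thus $\operatorname{im}k$ is the unique simple submodule of $M\otimes W$.

Finally, $M\otimes V$ is simple exactly when $\ker k=0$. By Theorem B, this is equivalent to $u_{M,V}(1)\ne0$. ∎

Theorem D also gives a test for simple modules that are not real. Every simple module in $\mathcal C$ is the head of a tensor product of fundamental modules, and these are real [Ka, Ch].

**Corollary 5.** Let $M\in\mathcal C_\theta$ be simple. Let $L_1,\dots,L_n$ be real simple modules such that $L_1\otimes\dots\otimes L_n$ has simple head $V$. Suppose that, for all $i$ and all $j<i$,
$$u_{M,L_i}(1)\ne0,\qquad 1\notin Z_{L_i},\qquad L_i^\psi\otimes L_j\text{ is simple}.$$
Then $M\otimes V$ is simple.

*Proof.* We construct by induction a quotient $V^{(i)}$ of $L_1\otimes\dots\otimes L_i$ such that $M\otimes V^{(i)}$ is simple, starting from the trivial module. Each $V^{(i)}$ is then simple, so $V^{(n)}\cong V$.

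Put $V'=V^{(i-1)}$ and $L=L_i$. By (4), the R-matrix of $L^\psi$ with $L_1\otimes\dots\otimes L_{i-1}$ is proportional to a product of the matrices $\mathbf R_{L^\psi,L_j}(z)$. Each of these is invertible at $1$, since $L^\psi\otimes L_j$ is simple. The product descends to $L^\psi\otimes V'$, where it is a polynomial multiple of $\mathbf R_{L^\psi,V'}(z)$. So $\mathbf R_{L^\psi,V'}(1)$ is invertible.

By (K2), the matrix
$$\check{\mathbf R}_{L^\psi,V'}(z)_{23}\,\mathbf K_{M,L}(z)_{12}\,\check{\mathbf R}_{V',L}(z)_{23}$$
is a polynomial multiple of $\mathbf K_{M\otimes V',L}(z)$. At $z=1$ its first two factors are invertible and the third is nonzero. Hence $\mathbf K_{M\otimes V',L}(1)$ has kernel $M\otimes H$, where $H=\ker\check{\mathbf R}_{V',L}(1)$. By Theorem D, we may take $V^{(i)}=(V'\otimes L)/H$. ∎

## 7. Modules not covered by the earlier theorem

Take an affine Dynkin diagram with only simple edges, with $X=\emptyset$, $\tau=\mathrm{id}$ and $B_i=F_i+q^{-1}E_iK_i^{-1}$. Every $B$-module is then a weight module. By [Ko, §7], the defining relations of $B$ are
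$$B_iB_j=B_jB_i\ \ (a_{ij}=0),\qquad B_i^2B_j-(q+q^{-1})B_iB_jB_i+B_jB_i^2=B_j\ \ (a_{ij}=-1).$$

Let $M$ be a simple module over the $2^{|I|}$-dimensional algebra with relations $\Gamma_i^2=1$ and $\Gamma_i\Gamma_j=(-1)^{a_{ij}}\Gamma_j\Gamma_i$. The assignment
$$B_i\mapsto\frac{\Gamma_i}{q^{1/2}+q^{-1/2}}$$
makes $M$ a simple $B$-module, on which the eigenvalues of $B_i$ are $[\pm\tfrac12]_q$.

On modules in $\mathcal C$, the eigenvalues of $B_i$ have the form $[m]_q$ with $m\in\mathbb Z$ [Koo]. So $M$ is not even a subquotient of a restricted module. Theorems A–D apply to it.

## Appendix. Removing the limit $q\to1$

In the proof of [AV3, Thm. 5.6.1], specialization enters only through [AV3, Thm. 4.1.3]. The following proposition implies that theorem for all parameters. For a different specialization-free construction of a tensor quasi K-matrix, see [KY].

Here $\mathfrak g$ may be any Kac–Moody algebra allowed in [AV3]. Let $\Upsilon=1+\sum_\mu\Upsilon_\mu$ be the quasi K-matrix of [AV1], where $\Upsilon_\mu\in U^+_\mu$ and $\theta\mu=-\mu\ne0$. It satisfies $\Upsilon b=\psi(b)\Upsilon$ for $b\in B$. The automorphism $\psi$ maps weight $\beta$ to weight $\theta\beta$, sends $K_h$ to $K_{\theta h}$, and fixes $E_j$ for $j\in X$.

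**Proposition 6.** Let $\mathcal D\subset U_q(\mathfrak g)$ be a right coideal such that $\Upsilon x=\psi(x)\Upsilon$ for all $x\in\mathcal D$. Then $\mathcal D\subset B$.

*Proof.* Replacing $\mathcal D$ by $\mathcal D+B$, assume $B\subset\mathcal D$. Choose a basis of $U^-$ consisting of monomials $F_{\mathbf i}$. Write a nonzero $x\in\mathcal D$ as
$$x=\sum F_{\mathbf i}K_he_{\mathbf i,h},\qquad e_{\mathbf i,h}\in U^+,$$
and let $n$ be the greatest length of a monomial that occurs.

Expand the second factor of $\Delta(x)$ in a homogeneous triangular basis. For $|\mathbf i|=n$, the coefficient of $F_{\mathbf i}K_h$ is $y=K_he_{\mathbf i,h}$. Hence $y\in\mathcal D$.

Grade $U_q(\mathfrak g)$ by giving $\alpha_i$ degree $1$ for $i\notin X$ and degree $0$ for $i\in X$. Then $\psi$ reverses degrees, and all terms of $\Upsilon-1$ have positive degree. Suppose $y\ne0$, with lowest and highest degrees $0\le m\le m'$. Comparing lowest terms in $\Upsilon y=\psi(y)\Upsilon$ gives $m=-m'$. So $y$ has degree $0$, and $y=\psi(y)$. It follows that $e_{\mathbf i,h}$ is a polynomial in the $E_j$ with $j\in X$, and that $\theta h=h$. Thus $y\in B$.

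Let $B_{\mathbf i}$ be the monomial in the $B_i$ corresponding to $F_{\mathbf i}$. Subtract from $x$ the element $\sum_{|\mathbf i|=n,\,h}B_{\mathbf i}K_he_{\mathbf i,h}$ of $B$. The result lies in $\mathcal D$, and by (1) it involves only monomials of length less than $n$. Induction on $n$ gives $x\in B$. ∎
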